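\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\renewcommand{\theparagraph}{\arabic{paragraph}}
\newtheorem{thm}{Theorem}[paragraph]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\two}{\mathbf{2}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}
\title{On the existence of Stone-\v{C}ech compactification:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\paragraph*{Introduction.}
The compactification $\beta X$ of \v{C}ech and Stone \cite{Cech,Stone} was freed from the axiom of choice by Banaschewski and Mulvey \cite{BM80} and by Johnstone \cite{J82}. For a locale $X$, it can be described as the largest completely regular subframe of the frame of ideals of $X$. This description is impredicative, and is not available in Aczel's constructive set theory CZF.

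Curi \cite{Cu10} proved in CZF+REA that \emph{$\beta X$ exists if and only if the continuous maps $X\to[0,1]$ form a set}. He also showed that this theory, even with the Presentation Axiom and full Separation, cannot produce $\beta X$ for a non-degenerate Boolean $X$. His proof of the characterization has two parts. The first is a theorem on small homsets, obtained through the theory of locally compact locales. The second is the construction of $\beta X$, which is imported from \cite[Corollary 6.2]{Cu07} (see also \cite{Cu08}); it uses REA and takes the first part as a hypothesis. His later treatment of compact regular compactifications \cite{Cu21} works with inductive and coinductive definitions.

This note gives a direct proof of the characterization, in CZF alone. Let $L$ be the lattice generated by the values of the maps $X\to[0,1]$ on basic opens. Its ideals form a compact locale, to which each of these maps extends uniquely by an explicit formula. We take for $\beta X$ \emph{the subframe generated by the extensions}. Compactness is inherited from the ideals, complete regularity from $[0,1]$, and the universal property comes from uniqueness of extensions. The construction needs neither REA nor the theorem on homsets, and involves no Tychonoff theorem, way-below relation or interpolation property.

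The ingredients are old. Ideal frames and the formula for the extension go back to \cite{BM80,J82}; for the use of ideals of cozero elements see \cite{BG}. That it is enough to extend $[0,1]$-valued maps is classical, and is proved for locales in \cite{Cu07}. Our contribution is the arrangement just described, which makes these ingredients predicative without further machinery. We also prove the theorem on homsets and the theorem on Boolean locales. There the uses of Fullness and of uniformity are Curi's, but a single elementary consequence of compactness replaces the supporting theory. In particular, the domain in the theorem on homsets need no longer be regular.

\paragraph{Constructive set theory and uniformity.}
We refer to \cite{AR} for CZF. Besides Restricted Separation and Strong Collection, which implies Replacement, it has the following axiom.

\begin{description}
\item[Fullness] For all sets $I,D$ there is a set $F$ of total relations from $I$ to $D$ such that every total relation from $I$ to $D$ includes a member of $F$.
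\end{description}

\noindent Fullness implies Exponentiation, that is, that $D^I$ is a set. Weakening it to Exponentiation gives the system CZF$_{exp}$. \emph{Finite} means finitely enumerable, possibly empty; in both systems the finite subsets of a set form a set.

A \emph{class-frame} is a partially ordered class with finite meets and with joins of subsets, the former distributing over the latter. Sublattices are understood to contain $\bot$ and $\top$. The sublattice generated by a set is a set, as it consists of finite joins of finite meets. We freely use Separation for conditions built from equations and inequalities between frame terms, with all variables ranging over sets. Indeed, by Replacement each term is then a set function of its variables, and $x\leq y$ means $x\wedge y=x$, so these conditions are bounded.

The generalized uniformity principle is the following scheme.

\begin{description}
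\item[GUP] If $A$ is a set and $(\forall y)(\exists a\in A)\,\phi(y,a)$, then $(\exists a\in A)(\forall y)\,\phi(y,a)$.
\end{description}

\noindent For the independence result we use the same metamathematical fact as Curi: \emph{GUP is consistent with CZF+REA+PA+Sep}, where REA, PA and Sep are the Regular Extension Axiom, the Presentation Axiom and full Separation (\cite{BergMoerdijk}, in the form recorded in \cite[\S1]{Cu10}). The next observation and its proof are also from \cite{Cu10}.

\begin{lem}[CZF$_{exp}$+GUP]\label{uniform}
If a class-frame $X$ is a set, it is degenerate, i.e., $\bot=\top$.
\end{lem}

\begin{proof}
For each set $y$, the join $\bigvee\{\top:\emptyset\in y\}$ belongs to the set $X$. By GUP it does not depend on $y$. Take $y=\emptyset$ and $y=\{\emptyset\}$.
\end{proof}

\paragraph{Small homsets with compact domain.}
Our definitions are those of \cite{A,Cu10}. A \emph{base} of a class-frame $X$ is a subset $C$ such that $x=\bigvee\{c\in C:c\leq x\}$ for all $x$. A \emph{locale} is a class-frame $X$ with a given base $B_X$. A \emph{map} $f:X\to Y$ is a frame homomorphism $f^-:Y\to X$. It is identified with its restriction to $B_Y$, so that $\Hom(X,Y)$ is the class of functions $f^-:B_Y\to X$ such that, for $a,b\in B_Y$:
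\begin{enumerate}
\item $\bigvee_{c\in B_Y}f^-(c)=\top$;
\item $f^-(a)\wedge f^-(b)=\bigvee\{f^-(c):c\in B_Y,\ c\leq a\wedge b\}$;
\item $f^-(a)\leq\bigvee_{c\in U}f^-(c)$ for every subset $U$ of $B_Y$ with $a\leq\bigvee U$.
\end{enumerate}

Write $z^*$ for the pseudocomplement of $z$, and $z\prec x$ for $z^*\vee x=\top$. Equivalently, some $t$ satisfies $z\wedge t=\bot$ and $t\vee x=\top$. Hence homomorphisms preserve $\prec$, and $\prec$ is closed under finite meets and finite joins taken on both sides. Also, $z\prec x$ implies $z\leq x$, and $z'\leq z\prec x\leq x'$ implies $z'\prec x'$.

A locale $Y$ is \emph{regular} if $a=\bigvee\{b\in B_Y:b\prec a\}$ for each $a\in B_Y$. Then, for any base $C$ and any $y\in Y$,
\begin{equation}\tag{R}\label{reg}
y=\bigvee\{c\in C:c\prec y\}.
\end{equation}
A \emph{scale} from $b$ to $a$ is a family $(s_p)$, indexed by the rationals $0\leq p\leq1$, with $s_0=b$, $s_1=a$ and $s_p\prec s_q$ for $p<q$. The locale $Y$ is \emph{completely regular} if it has a function $rc:B_Y\to\Pow(B_Y)$ such that $a=\bigvee rc(a)$ and there is a scale from each $b\in rc(a)$ to $a$. It is then regular. It is \emph{set-presented} if there is a family of sets $\mathit{Cov}(a)\subseteq\Pow(B_Y)$, $a\in B_Y$, such that a subset $U$ of $B_Y$ satisfies $a\leq\bigvee U$ exactly when it includes a member of $\mathit{Cov}(a)$.

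A locale is \emph{compact} if each set of (basic, or equivalently arbitrary) elements with join $\top$ has a finite subset with join $\top$. In a compact locale,
\begin{equation}\tag{K}\label{cpt}
z\prec\bigvee U\quad\Longrightarrow\quad z\leq\bigvee U_0\ \text{ for some finite }U_0\subseteq U.
\end{equation}
To see this, take a finite subcover of $\{z^*\}\cup U$ and meet it with $z$.

\begin{thm}[CZF]\label{small}
Let $X$ be compact, and let $Y$ be regular and either set-presented or compact. Then $\Hom(X,Y)$ is a set.
\end{thm}

\begin{proof}
Let $D$ be the set of finite joins of elements of $B_X$. Fix $a\in B_Y$, put $I=\{b\in B_Y:b\prec a\}$, and take $F$ as in Fullness. For any map $f:X\to Y$, the relation
$$\{(b,d)\in I\times D: f^-(b)\leq d\leq f^-(a)\}$$
is total by \eqref{cpt}, since $f^-(b)\prec f^-(a)$. It therefore includes some $r\in F$, and $f^-(a)=\bigvee\mathrm{ran}(r)$ by regularity. Thus the set $\{\bigvee\mathrm{ran}(r):r\in F\}$ contains $f^-(a)$ for every $f$. Strong Collection over $a\in B_Y$ and Union give a set $S\subseteq X$ with $\Hom(X,Y)\subseteq S^{B_Y}$.

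It remains to separate the maps from the set $S^{B_Y}$. Only condition 3 has an unbounded quantifier. If $Y$ is set-presented, it suffices to require 3 for $U\in\mathit{Cov}(a)$. If $Y$ is compact, it suffices to require 3 for finite $U$ and for $U=\{b\in B_Y:b\prec a\}$, because by \eqref{cpt} each $b\prec a$ is covered by a finite part of any cover of $a$.
\end{proof}

\paragraph{Existence of Stone-\v{C}ech compactification.}
A \emph{Stone-\v{C}ech compactification} of a locale $X$ is a map $\eta:X\to\beta X$, with $\beta X$ compact and completely regular, through which every map from $X$ to a compact completely regular locale factors uniquely.

The unit interval $[0,1]$ is compact and completely regular (\cite[IV.1]{J82}; cf.\ \cite[\S2]{Cu10}). We use its standard presentation by generators $\ell_p$ (``greater than $p$'') and $u_q$ (``less than $q$''), for $p,q\in\mathbb{Q}$, and relations
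$$\begin{array}{lll}
\ell_p\wedge u_q=\bot\ \ (q\leq p),\quad & \ell_p=\bigvee_{r>p}\ell_r,\quad & \ell_p=\top\ \ (p<0),\\[3pt]
\ell_p\vee u_q=\top\ \ (p<q), & u_q=\bigvee_{r<q}u_r, & u_q=\top\ \ (q>1).
\end{array}$$
The basic elements are the intervals $\ell_p\wedge u_q$. One of them is $w=u_1$, the interval $[0,1)$. We recall the localic Urysohn lemma (cf.\ \cite[IV.1]{J82}) in the form we need.

\begin{lem}[CZF$_{exp}$]\label{urysohn}
A completely regular locale $Y$ has a base whose elements are all of the form $\psi^-(w)$, with $\psi:Y\to[0,1]$.
\end{lem}

\begin{proof}
Let $a\in B_Y$ and $b\in rc(a)$. Extend a scale $(s_r)$ from $b$ to $a$ by $\bot$ for $r<0$ and by $\top$ for $r>1$, and put
$$\psi^-(\ell_p)=\bigvee_{r>p}s_r^*,\qquad \psi^-(u_q)=\bigvee_{r<q}s_r.$$
The relations in the first column hold because $s_r\wedge s_t^*=\bot$ and $s_r^*\vee s_t=\top$ for $r<t$; the others are immediate. So $\psi$ is a map, and $b\leq\psi^-(w)\leq a$. Strong Collection gives a set of elements $\psi^-(w)$ containing such an element for each pair $(a,b)$. As $a=\bigvee rc(a)$, this set is a base.
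\end{proof}

Let $L$ be a sublattice of a locale $X$, and suppose that $L$ is a set. The ideals of $L$ (subsets closed downwards and under finite joins) form a locale $\Idl(L)$, with the principal ideals as base. Meets are intersections, and the join of a set of ideals consists of the elements of $L$ lying below a finite join of their members. This locale is compact, since an ideal is the top element exactly when it contains $\top$. By distributivity, $e^-(J)=\bigvee J$ defines a map $e:X\to\Idl(L)$.

\begin{lem}[CZF$_{exp}$]\label{extend}
Let $f:X\to Y$ be a map, where $Y$ is compact and regular and has a base $C$ with $f^-[C]\subseteq L$. Then there is a unique map $\hat f:\Idl(L)\to Y$ with $\hat f\circ e=f$.
\end{lem}

\begin{proof}
Replacing $C$ by the sublattice it generates, we may assume that $C$ is a sublattice. For $y\in Y$ put
$$g(y)=\{a\in L:\ a\leq f^-(c)\text{ for some }c\in C\text{ with }c\prec y\}.$$
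Since $C$ and $\prec$ are closed under finite joins, $g(y)$ is an ideal. Since they are closed under finite meets, the monotone function $g$ preserves finite meets. For joins, let $a\in g(\bigvee U)$, say $a\leq f^-(c)$ with $c\prec\bigvee U$. By \eqref{reg} and \eqref{cpt}, $c\leq c_1\vee\dots\vee c_n$ with $c_i\in C$ and $c_i\prec y_i\in U$. As $f^-(c_i)\in g(y_i)$, we get $a\in\bigvee_{y\in U}g(y)$. So $g$ is a homomorphism, and $e^-(g(y))=f^-(y)$ by \eqref{reg}. Put $\hat f^-=g$.

Uniqueness is the usual density argument. Let $g,h:Y\to\Idl(L)$ be any homomorphisms with $e^-g=e^-h=f^-$, and let $c\prec y$. The members of $g(c)\cap h(c^*)$ lie below $f^-(c\wedge c^*)=\bot$, while $h(c^*)\vee h(y)$ is the top ideal. Hence $g(c)\subseteq h(y)$. By \eqref{reg}, $g(y)\subseteq h(y)$, and by symmetry $g=h$.
\end{proof}

\begin{thm}[CZF]\label{main}
For a locale $X$ the following are equivalent:
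\begin{itemize}
\item[(a)] the Stone-\v{C}ech compactification of $X$ exists;
\item[(b)] $\Hom(X,Y)$ is a set for every compact completely regular $Y$;
\item[(c)] $\Hom(X,[0,1])$ is a set.
\end{itemize}
\end{thm}

\begin{proof}
If (a) holds and $Y$ is compact and completely regular, then $\Hom(X,Y)$ is the image of $\Hom(\beta X,Y)$ under composition with $\eta$. So Theorem \ref{small} gives (b), of which (c) is a special case.

Assume (c). Let $L$ be the sublattice of $X$ generated by the set of all $\varphi^-(b)$, with $\varphi:X\to[0,1]$ and $b$ basic. By Lemma \ref{extend}, each $\varphi$ has a unique extension $\hat\varphi:\Idl(L)\to[0,1]$. Let $M$ be the set of all finite meets
\begin{equation}\tag{$*$}\label{meets}
m=\hat\varphi_1^-(b_1)\wedge\dots\wedge\hat\varphi_n^-(b_n)\qquad(\varphi_i:X\to[0,1],\ b_i\text{ basic}).
\end{equation}
Define $\beta X$ to be the class of joins of subsets of $M$. It is a subframe of $\Idl(L)$ with base $M$, hence a compact locale, and every $\hat\varphi^-$ takes its values in it. Let $\eta^-$ be the restriction of $e^-$ to $\beta X$.

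\emph{Complete regularity.} For $m\in M$, let $rc(m)$ be the set of all $\bigwedge_i\hat\varphi_i^-(b_i')$, where \eqref{meets} is any expression for $m$ and $b_i'\in rc(b_i)$. By distributivity, $m=\bigvee rc(m)$. If $(s^i_p)$ is a scale from $b_i'$ to $b_i$ for each $i$, then $\bigl(\bigwedge_i\hat\varphi_i^-(s^i_p)\bigr)_p$ is a scale in $\beta X$ from $\bigwedge_i\hat\varphi_i^-(b_i')$ to $m$.

\emph{Universal property.} Let $f:X\to Y$, with $Y$ compact and completely regular, and take a base $C$ of $Y$ as in Lemma \ref{urysohn}. For $c=\psi^-(w)\in C$ we have $f^-(c)=(\psi\circ f)^-(w)\in L$, so Lemma \ref{extend} gives $\hat f:\Idl(L)\to Y$. The map $\psi\circ\hat f$ extends $\varphi=\psi\circ f$, and so equals $\hat\varphi$ by uniqueness. Therefore
$$\hat f^-(c)=\hat\varphi^-(w)\in M.$$
As $C$ is a base, $\hat f^-$ takes all its values in $\beta X$, which means that $f$ factors through $\eta$. The factorization is unique by Lemma \ref{extend}, since a homomorphism into $\beta X$ is also a homomorphism into $\Idl(L)$.
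\end{proof}

We turn to Boolean locales, those in which $x\vee x^*=\top$ for all $x$. Let $R$ be the locale of real numbers, and let $\two=\Pow(\{0,1\})$, with base $\{\{0\},\{1\}\}$. The locale $\two$ is compact, and constant scales show that it is completely regular.

\begin{thm}\label{boole}
Let $T$ be an extension of CZF$_{exp}$ consistent with GUP, such as CZF or CZF+REA+PA+Sep. Then $T$ does not prove that there is a non-degenerate Boolean locale $X$ for which $\beta X$ exists, or for which one of $\Hom(X,\two)$, $\Hom(X,[0,1])$, $\Hom(X,R)$ is a set. In fact, CZF$_{exp}$+GUP refutes each of these statements.
\end{thm}

\begin{proof}
By Lemma \ref{uniform}, it is enough to show in CZF$_{exp}$ that each hypothesis makes the Boolean locale $X$ a set. Every $x\in X$ gives a map $\chi_x:X\to\two$ with $\chi_x^-(\{0\})=x$ and $\chi_x^-(\{1\})=x^*$.

If $\beta X$ exists, write $\chi_x=k\circ\eta$ and $z=k^-(\{0\})$. Then $x=\eta^-(z)$ and $z\prec z$. By \eqref{cpt}, $z$ belongs to the set $D$ of finite joins of basic elements of $\beta X$. Thus $X=\eta^-[D]$ is a set.

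Next, the inclusions $\two\to[0,1]\to R$ pull the interval $(-1,1)$ back to $w$, and $w$ back to $\{0\}$. Composing them with the maps $\chi_x$, we see that $X$ is the image of each of the three classes of maps under evaluation at a fixed basic element. So $X$ is a set if one of them is.
\end{proof}

\noindent\textbf{Remarks.} $i.$ Fullness is used only in Theorem \ref{small}. The implication from (c) to (a) in Theorem \ref{main} thus holds in CZF$_{exp}$.

$ii.$ With Powerset and full Separation every locale satisfies (c), and hence has a Stone-\v{C}ech compactification. So Theorem \ref{boole} gives independence from CZF (+REA+PA+Sep), as in \cite{Cu10}.

$iii.$ The map $\eta$ is dense, since $\bigvee J=\bot$ forces $J=\{\bot\}$. It is an embedding, i.e., $\eta^-$ is onto, exactly when $X$ is completely regular. One direction follows from Lemma \ref{urysohn}, as $\varphi^-(w)=\eta^-(\hat\varphi^-(w))$. For the other, let $rc(a)$ consist of those $b\in B_X$ with $b\leq\eta^-(m')$ and $\eta^-(m)\leq a$ for some $m\in M$ and $m'\in rc(m)$. A scale from $b$ to $a$ is obtained by applying $\eta^-$ to a scale from $m'$ to $m$ and changing its endpoints.

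\paragraph{Conclusion.}
The topos-valid construction of $\beta X$ is impredicative at two points: it takes ideals of the whole frame $X$, and it takes the largest completely regular subframe of the result. When $\Hom(X,[0,1])$ is a set, both are avoided by generating from that set, first a sublattice of $X$ and then a subframe of its ideals. By Theorem \ref{main} this hypothesis is also necessary, and by Theorem \ref{boole} it cannot be proved for all locales in CZF+REA+PA+Sep.

\end{document}
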